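# Electrodynamics of a two-electron atom to all orders in v/c: exact linear stability of the circular orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We linearize the motion of a two-electron atom about its circular orbit without expanding the retardation. The characteristic equations are obtained in closed form, for the time-symmetric interaction and for the retarded interaction with self-force. In the time-symmetric theory we prove that, for $Z\ge2$ and every speed below that of light, there is a real unstable exponent smaller than the orbital frequency. In the retarded theory, with a torque that compensates the radiative loss, we prove linear and nonlinear instability whenever $Z\ge2$ and the self-force is at most a tenth of the centripetal force. At low speed we count the eigenvalues and correct their published third-order expansions. The frequency linear in $v/c$, on which a resonance selection of orbits had been based, does not exist.

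## I. Introduction

De Luca [1,2] proposed that retardation could stabilize a discrete set of circular orbits of helium. In Ref. [1] he expanded the eigenvalues of the linearized motion to third order in $\beta=v/c$ and reported that a double root splits at first order. Resonances with the resulting slow frequency were to select the stable orbits. Here we solve the same linear problem to all orders in $\beta$.

In the circular orbit the two electrons occupy opposite ends of a rotating diameter, centered on a nucleus of charge $Ze$. With Coulomb forces it has one unstable direction, found by Nicholson [3] and studied by Poirier [4].

Rotating rings of charges with retarded forces go back to Schott [5]. In the time-symmetric theory of Wheeler and Feynman [6], Schild [7] gave exact circular orbits of two opposite charges. Andersen and von Baeyer [8] linearized about them and found infinitely many divergent modes, and De Luca [9] studied the fast modes of the two-body problem by expanding the action. Rivera and Villarroel [10] sustained the antipodal orbit of two like charges with an external field, a device that we borrow. For the two-electron atom, the treatments with retardation that we know [1,2,11] truncate the interaction.

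We consider two models.

* **WF:** the half-retarded plus half-advanced Liénard–Wiechert interaction, without self-force.
* **LD:** the retarded interaction with the Lorentz–Dirac self-force [12], which is the model truncated in Ref. [1]. A constant torque of order $\beta^5$ on each electron compensates the radiative loss.

Perturbations vary as $e^{\nu\omega t}$ in the rotating frame, where $\omega$ is the orbital frequency. Our results are the following.

1. In both models the roots $\nu$ are the zeros of the closed-form functions of Eqs. (9) and (10), for all $0<\beta<1$.
2. In WF, every circular orbit has a positive real root in the mode that carries a dipole moment. If $Z\ge2$, there is such a root with $\nu_{\min}(Z)<\nu<1$, where $\nu_{\min}(Z)>0$ does not depend on the speed.
3. In LD, suppose that $Z\ge2$ and that the self-force is at most a tenth of the centripetal force. This includes all $\beta\le1/2$. Then there is a real root $0<\nu<\sqrt3$, and an exact solution of the nonlinear delay equations leaves the orbit at that rate.
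4. For any $Z>1/4$ and small $\beta$, WF has exactly twelve roots in $|\mathrm{Re}\,\nu|\le1/\beta$. LD has twelve such roots and six runaways, and no others in $\mathrm{Re}\,\nu\ge-1/\beta$. The twelve are listed in Table 1. The double root does not split in WF, and splits by at most $O(\beta^5)$ in LD.

The upper bounds on $\nu$ matter. They separate the instability from the runaways and the fast delay modes, which are usually discarded. The nucleus is held fixed, except for a remark in Section VII.

Section II gives the forces and Section III the variational equations. Sections IV and V prove the instability in the two models. Section VI treats low speeds and the resonance condition, and Section VII contains the discussion. The variations and the nonlinear solution are worked out in the appendices.

## II. Electromagnetic formulas

We set $c=e=1$ and take the radius of the orbit as unit of length, so that $\omega=\beta$. Electron $j$ has cylindrical coordinates $\big(1+\rho_j,\ \beta t+(j-1)\pi+\psi_j,\ z_j\big)$. Define
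$$H(t,s)=\tfrac12(t-s)^2-\tfrac12|\mathbf r_1(t)-\mathbf r_2(s)|^2 ,\qquad H_{ts}=-1+\mathbf v_1\cdot\mathbf v_2 ,$$
where subscripts denote derivatives. The Lagrangian of electron 1 in the retarded field of electron 2 is $\int_{s<t}\delta(H)H_{ts}\,ds$. The generalized force along a coordinate $a$ of electron 1 is therefore
$$\mathcal F_a=\int_{s<t}\delta'(H)\,(H_aH_{ts}-H_tH_{as})\,ds. \tag{1}$$
The self-force on an electron with velocity $\mathbf v$ and acceleration $\mathbf a$ is
$$\tfrac23\big[\gamma^2\dot{\mathbf a}+3\gamma^4(\mathbf v\cdot\mathbf a)\mathbf a+\gamma^4(\mathbf v\cdot\dot{\mathbf a})\mathbf v+3\gamma^6(\mathbf v\cdot\mathbf a)^2\mathbf v\big]. \tag{2}$$
On the circle it is a drag of size $f=\frac23\beta^3\gamma^4$.

The delay on the circle is $2\cos\theta$, where $\theta=\beta\cos\theta$. We use the notation
$$\begin{gathered}C=\cos\theta,\quad S=\sin\theta,\quad k=\beta S,\quad K=1+k,\quad n=\frac1{4CK},\\ x=\frac{\theta^2}{K},\quad y=k+x,\quad \kappa=k-x,\quad \sigma=3x-k .\end{gathered} \tag{3}$$
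These quantities satisfy $k=\theta\tan\theta$, $\ \beta^2=k^2+\theta^2=x+ky$ and $1-y=(1-\beta^2)/K$.

Appendix A gives the outward force $Q$ and the torque $N$ exerted by the retarded field:
$$Q=n(1+y^2),\qquad N=n(y^2-\kappa)/\theta . \tag{4}$$
The advanced field gives $Q$ and $-N$. In both models the radius is thus fixed by
$$\mu\equiv m\gamma\beta^2=Z-Q, \tag{5}$$
where $\mu$ is the centripetal force. The orbit exists whenever $Z>Q$. We have $Q\to1/4$ as $\beta\to0$, and $Q<1/2$ always. In LD the external torque is $f-N=\frac{16}5\beta^5+O(\beta^7)$, as the quadrupole formula requires. Being constant, it does not appear in the variational equations.

## III. Variational equations to all orders

Exchange symmetry separates the modes into two sectors,
$$(\rho_1,\psi_1,z_1)=(\rho,\psi,z)e^{\nu\omega t},\qquad(\rho_2,\psi_2,z_2)=\varepsilon(\rho,\psi,-z)e^{\nu\omega t},\qquad\varepsilon=\pm1 .$$
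For $\varepsilon=1$ the electrons remain antipodal. We call $\varepsilon=-1$ the dipole sector.

By Appendix A, the variation of the retarded force is $F\,(\rho,\psi)^T$ in the plane and $F_zz$ along the axis, with
$$\begin{aligned}F&=\begin{pmatrix}L_1&B+G\nu\\B-G\nu&-A\end{pmatrix}+\varepsilon e^{-2\theta\nu}X(\nu),\qquad X=\begin{pmatrix}X_r&X_m\\-X_m&X_\psi\end{pmatrix},\\ F_z&=g+\varepsilon e^{-2\theta\nu}\big[g+n\beta^2(1-\kappa)\nu/\theta+2n\beta^2\nu^2\big].\end{aligned} \tag{6}$$
The constant coefficients are
$$\begin{gathered}A=\frac n{2K^2}\Big[1+y^2+\frac{2\kappa}{x}(k-y^2)\Big],\qquad B=\frac{n\theta}{2K^2}\Big[2y(1-y)+\frac\kappa x(1+y^2)\Big],\\ G=\frac{n\beta^2(1+y)}K,\qquad g=\frac{n[(1-y)^2+4x]}{2C^2},\qquad \tilde Q=n\Big[2y^2+\frac{x(1-y)(3y-1)}K\Big],\\ L_1=g+\tfrac12(\tilde Q-3Q),\qquad L_2=-g+\tfrac12(\tilde Q-Q).\end{gathered} \tag{7}$$
The three polynomials are
$$\begin{aligned}X_r&=L_2-a_1\nu-a_2\nu^2,& a_1&=\frac n\theta\big[2x-4xy+y^2(1+\sigma)\big],& a_2&=2ny^2,\\ X_m&=-B+b_1\nu+b_2\nu^2,& b_1&=\frac{ny}K(3x+k-1),& b_2&=\frac{2n\theta y}K,\\ X_\psi&=A+c_1\nu+c_2\nu^2,& c_1&=\frac{n}{\theta K}(x+2k^2+3xy),& c_2&=\frac{2nx}K.\end{aligned} \tag{8}$$

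Adding the inertia, the nuclear attraction and the self-force from Appendix B, we obtain for LD
$$\begin{aligned}M={}&\begin{pmatrix}\mu(\nu^2-\gamma^2)-2Z&-\mu(1+\gamma^2)\nu\\ \mu(1+\gamma^2)\nu&\mu\gamma^2\nu^2\end{pmatrix}-F\\&-f\begin{pmatrix}(1-\beta^2)\nu^3-(3+\beta^2)\nu&-3\nu^2\\3\nu^2-4\gamma^2+2&\nu^3-(4\gamma^2-1)\nu\end{pmatrix},\end{aligned} \tag{9}$$
$$M_z=\mu\nu^2+Z-F_z-f\big[(1-\beta^2)\nu^3-\beta^2\nu\big]. \tag{10}$$
The characteristic equations are $D_\varepsilon(\nu)\equiv\det M=0$ and $M_z=0$.

The reflection $t\to-t$, $\psi\to-\psi$ preserves the orbit and exchanges retarded and advanced fields. For WF we therefore drop $f$, keep the even parts in $\nu$ of $F_{rr}$, $F_{\psi\psi}$ and $F_z$, and keep the odd parts of $F_{r\psi}$ and $F_{\psi r}$. This establishes result 1.

We shall need one identity. A rigid translation of both electrons is the mode $\varepsilon=-1$, $\nu=i$, $(\rho,\psi)=(1,i)$. It leaves the Cartesian mutual force unchanged, so the retarded matrix (6) satisfies
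$$F(i)\,(1,i)^T=(iN,\ N-iQ)^T\qquad(\varepsilon=-1). \tag{11}$$

## IV. Instability at every speed in the time-symmetric theory

We begin with bounds valid for all $0<\beta<1$:
$$\begin{gathered}\theta<0.74,\qquad k<0.68,\qquad\theta^2\le k\le\tfrac54\theta^2,\qquad CK\ge1+k/3,\\ 0<\kappa\le2kx\le y^2/2,\qquad0\le\sigma\le2x\le y<1 .\end{gathered} \tag{12}$$
The first three follow from $\theta<\cos\theta$ and the monotonicity of $\tan\theta/\theta$. The fourth follows from $CK=\cos\theta+\theta\sin\theta\ge1+\theta^2/2-\theta^4/8$. For the second line, write $\kappa=kx+k(1-\theta\cot\theta)$ and use $0\le1-\theta\cot\theta\le\theta^2/2\le x$, together with $\sigma=2x-\kappa$. In particular $n\le1/4$.

Since $k-y^2>-x$, the bracket in $A$ lies between $1+y^2-2\kappa\ge1$ and $2+4k^2$. The bracket in $B$ is at most $2y(1-y)+1.36(1+y^2)\le2.72$. Hence
$$\frac n{2K^2}\le A\le\frac14,\qquad0<B\le\min(2.1A,\ 0.26). \tag{13}$$
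From $-1\le(1-y)(3y-1)\le1-y^2$ we get $|\tilde Q|\le Q$. From $1-y\le1-\beta^2\le C^2$, $k\le\beta^2$ and $x/C^2=\beta^2/K\le k$ we get $2g\le(1-k)/4+k$. Therefore
$$L_2<0,\qquad2Q+L_1>0,\qquad L_1-L_2=2g-Q,\qquad0<2g\le0.76 . \tag{14}$$
Finally, $x\le\theta^2$ and $y^2\le y\le2k\le2.5\,\theta^2$ give
$$\begin{gathered}0\le a_1\le1.75\,\theta,\qquad|b_1|\le0.4\,\theta,\qquad0\le c_1\le1.5\,\theta,\\ 0\le a_2\le1.25\,\theta^2,\qquad0\le b_2\le0.8\,\theta^2,\qquad0\le c_2\le0.5\,\theta^2 .\end{gathered} \tag{15}$$
Here $a_1\ge0$ because $2x(2y-1)\le y^2$.

In the rest of this section we take WF and $\varepsilon=-1$. At $\nu=0$ the matrix is diagonal, and
$$D_-(0)=-2A\,(\mu\gamma^2+2Z+2g-Q)<0 . \tag{16}$$

For large real $\nu$ the advanced term dominates:
$$D_-=\tfrac14e^{4\theta\nu}\det X(-\nu)+O(\nu^4e^{2\theta\nu}).$$
In $\det X(\nu)$ the coefficient of $\nu^4$ vanishes, and that of $\nu^3$ is
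$$2b_1b_2-a_2c_1-a_1c_2=-\frac{4n^2(x+ky)^2}{\theta K}=-\frac{4n^2\beta^4}{\theta K}.$$
Thus $D_-\to+\infty$, and a positive root exists for every $Z>Q$.

We now show that $D_-(1)>0$ when $Z\ge2$. Since $M_{\psi r}=-M_{r\psi}$, at $\nu=1$ we have
$$D_-(1)=(M_{r\psi}-M_{rr})^2-M_{rr}(Z-Y),\qquad Y=3Q+F_{rr}-2F_{r\psi}-F_{\psi\psi}. \tag{17}$$
It suffices to prove $M_{rr}<0$ and $Y<2$. We use
$$\cosh2\theta\le1+2k,\qquad\sinh2\theta\ge(2+k)\theta,\qquad\cosh2\theta\cos2\theta\le1 . \tag{18}$$
The first two follow from the Taylor series and (12), and the third from $\tanh2\theta\le\tan2\theta$.

By (14), (15) and (18),
$$F_{rr}=L_1+(a_2-L_2)\cosh2\theta-a_1\sinh2\theta\ge-Q-1.75\,\theta\,(1+2k)>-4 .$$
Hence $M_{rr}=-\mu(\gamma^2-1)-2Z-F_{rr}<0$.

To estimate $Y$, introduce the quartic $\Pi(\nu)=\nu^2X_r-2\nu X_m-X_\psi=\sum_j\pi_j\nu^j$. Then
$$Y=3Q+L_1-2G+A-(\pi_0+\pi_2+\pi_4)\cosh2\theta+(\pi_1+\pi_3)\sinh2\theta ,$$
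where $\pi_0=-A$, $\pi_4=-2ny^2$ and
$$\pi_1=-\frac n{\theta K}\big[x-\kappa+2k^2+xy+\sigma y^2\big],\qquad\pi_3=-\frac n\theta\big[2x+y^2(1+\sigma)\big].$$
Multiplying (11) on the left by $(1,-i)$ gives $\Pi(i)=-\Sigma e^{2i\theta}$, with $\Sigma=L_1+Q-2G-A$. The imaginary part reads
$$\Sigma\sin2\theta=\pi_3-\pi_1=-\frac{nk(1+y^2)(1+\sigma)}{\theta K},$$
so $\Sigma<0$. The real part eliminates $\pi_2$, leaving
$$Y=2Q+2A(1+\cosh2\theta)+4ny^2\cosh2\theta+\Sigma\,(1-\cosh2\theta\cos2\theta)+(\pi_1+\pi_3)\sinh2\theta .$$

The term in $\Sigma$ is not positive. Since $\kappa\le2k^2$ and $1+y\ge K$,
$$-\theta(\pi_1+\pi_3)/n\ge3x+y^2+\sigma y^2(2+k)/K .$$
Using (18) and $(2+k)^2\ge4K$, we obtain
$$\frac Yn\le2(1+y^2)+\frac2K\Big[1+y^2+\frac{2\kappa}x(k-y^2)\Big]+4y^2(1+2k)-(2+k)(3x+y^2)-4\sigma y^2 .$$
The coefficient of $y^2$ on the right is at least $4-4\sigma+2/K-k>0$, so we may replace $y^2$ by the larger number $y$. The square bracket becomes $1+\sigma$, and
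$$\frac Yn\le2+4k+7k^2+\frac2K+x(4k-2)+\sigma\Big(\frac2K-4y\Big).$$
Each of the last two terms is at most $1/4$, because $x<1-k$ and $\sigma\le y$.

The convex function $\frac52+\frac43k+7k^2+\frac2{1+k}$ is less than $8$ at $k=0$ and at $k=0.68$, and hence between them. It follows that $Y/n<8(1+k/3)\le8CK=2/n$. Thus $Y<2$, and $D_-$ has a root in $(0,1)$.

The terms of $M$ containing $\gamma^2$ form the rank-one matrix $\mu\gamma^2(-1,\nu)^T(1,\nu)$. Therefore $D_-/\gamma^2$ extends continuously to $0\le\beta\le1$, $0\le\nu\le1$. By (13) and (16), at $\nu=0$ it is bounded above by a negative constant. Uniform continuity gives a number $\nu_{\min}(Z)>0$ such that $D_-<0$ on $[0,\nu_{\min}]$ at all speeds. This proves result 2.

## V. Inclusion of the dissipative terms

Now take LD, with $\varepsilon=-1$, $Z\ge2$ and $f\le\mu/10$. Since $\mu>3/2$, and $f=4/27$ at $\beta=1/2$, the last condition holds for all $\beta\le1/2$. It also holds at any given speed when $Z$ is large enough.

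By (13),
$$D_-(0)=-2A(\mu\gamma^2+2Z+2g-Q)+2Bf(4\gamma^2-2)<0, \tag{19}$$
because the second term is at most $0.84\times2A\mu\gamma^2$.

Next put $\nu=\sqrt3$. For all positive $\theta\nu$ we have $\theta\nu e^{-2\theta\nu}<0.19$ and $(\theta\nu)^2e^{-2\theta\nu}<0.14$. Inserting (13)–(15) in (6) gives
$$0<2Q+F_{rr}\le Q+2g+0.51\le1.77,\qquad F_{r\psi}\ge-0.2,\qquad F_{\psi r}\le0.46,\qquad F_{\psi\psi}\ge-0.86 .$$
Subtracting $\nu$ times the first column of $M$ from the second, we find $D_-=T_1T_2+T_3T_4$, where
$$\begin{aligned}T_1&=-M_{rr}=\beta^2(\mu\gamma^2-4\sqrt3f)+2Q+F_{rr},\\ T_2&=\nu M_{\psi r}-M_{\psi\psi}=3\mu-7\sqrt3f+F_{\psi\psi}-\sqrt3F_{\psi r}\ \ge\ 1.78\mu-1.66,\\ T_3&=M_{\psi r}=\sqrt3\mu(1+\gamma^2)+(4\gamma^2-11)f-F_{\psi r}\ \ge\ 2.76\mu-0.46,\\ T_4&=\nu M_{rr}-M_{r\psi}=2\sqrt3\mu-(9-12\beta^2)f-\sqrt3(2Q+F_{rr})+F_{r\psi}\ \ge\ 2.56\mu-3.27 .\end{aligned}$$
All four are positive, since $\mu>3/2$. Thus $D_-$ has a real root in $(0,\sqrt3)$, well below the runaway scale $\mu/f\ge10$. Appendix C constructs the corresponding nonlinear solution, which completes result 3.

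## VI. Low speeds and the resonance condition

Fix $Z>1/4$ and let $\beta$ be small. We first count the roots, in $\mathrm{Re}\,\nu\ge-1/\beta$ for LD and in $|\mathrm{Re}\,\nu|\le1/\beta$ for WF. There the exponentials are bounded by $e^2$. Each of the four blocks ($M$ and $M_z$, for $\varepsilon=\pm1$) has the form
$$\nu^2(\mu-f\nu)\,\mathbb 1+O\big(1+|\nu|+\beta^2|\nu|^2+\beta^2f|\nu|^3\big),$$
with $f=0$ in WF.

Outside the disk $|\mu-f\nu|<\mu/2$ we have $|\mu-f\nu|\ge\max(\mu/2,f|\nu|/3)$. For large $|\nu|$ the remainder is then $O(1/|\nu|+\beta^2)$ relative to the leading term. So there are no roots outside this disk and a fixed disk $|\nu|\le R_0$.

By Rouché's theorem, the first disk, present only in LD, contains one root for each coordinate. These are the six runaways. On the second disk the characteristic functions converge to their Coulomb limits, which have twelve roots in all.

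To expand these twelve roots, note that the functions (9) and (10) are analytic at $\beta=0$. The change $\beta\to-\beta$ exchanges retarded and advanced fields, so the WF blocks are the even parts in $\beta$ of the LD blocks. Up to $O(\beta^4)$,
$$Q=\tfrac14-\tfrac{\beta^2}8,\quad L_{1,2}=-\tfrac14\pm\tfrac{\beta^2}8,\quad A=\tfrac18-\tfrac{5\beta^2}{16},\quad g=\tfrac18+\tfrac{\beta^2}{16},\quad G=\tfrac{\beta^2}4 .$$
To the same order, the WF forces are
$$\begin{aligned}F_{rr}&=L_1+\varepsilon(L_2+\tfrac12\beta^2\nu^2),& F_{\psi\psi}&=-A+\varepsilon(A+\tfrac14\beta^2\nu^2),\\ F_{r\psi}&=(\tfrac14-\tfrac\varepsilon2)\beta^2\nu,& F_z&=g+\varepsilon(g+\tfrac14\beta^2\nu^2).\end{aligned}$$

The odd part begins with the dipole force $\frac23(\dot{\mathbf a}_1+\dot{\mathbf a}_2)$ of the Page series [13]. It vanishes for $\varepsilon=1$, so in that sector the two models differ by $O(\beta^5)$. For $\varepsilon=-1$ it adds
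$$-\tfrac43\beta^3\begin{pmatrix}\nu^3-3\nu&1-3\nu^2\\3\nu^2-1&\nu^3-3\nu\end{pmatrix}$$
to $M$, and $-\frac43\beta^3\nu^3$ to $M_z$.

Put $\phi=1/(8Z-2)$, as in Ref. [1]. Up to $O(\beta^4)$,
$$\begin{aligned}D_+/\mu^2&=\nu^2\big\{[1+(1-6\phi)\beta^2]\nu^2+1\big\},& D_-/\mu^2&=P_0+\beta^2P_2+\beta^3P_3,\\ M_z^{+}&=(\mu-\tfrac14\beta^2)(\nu^2+1),& 8\phi M_z^{-}&=(1+3\phi\beta^2)\nu^2+1+2\phi-\tfrac{32}3\phi\beta^3\nu^3,\end{aligned}$$
where
$$\begin{aligned}P_0&=\nu^4+(1-2\phi)\nu^2-2\phi(3+4\phi),\\ P_2&=(1+6\phi)\nu^4+\phi(9+2\phi)\nu^2+\phi(13+26\phi+16\phi^2),\\ P_3&=-\tfrac{32}3\phi\,\nu\,[2\nu^4+(3-2\phi)\nu^2+5+6\phi].\end{aligned}$$
The terms in $\beta^3$ are absent in WF.

The four roots $\nu_0$ of $P_0$ are simple. They satisfy $2\nu_0^2+1-2\phi=\Delta$, with $\Delta=\pm\sqrt{(1+2\phi)(1+18\phi)}$. Reducing $P_2$ and $P_3$ modulo $P_0$, we find
$$\nu=\nu_0+\frac{1+2\phi}\Delta\Big[-\frac{(7\phi-1)\nu_0^2+\phi(19+32\phi)}{2\nu_0}\,\beta^2+\frac{16}3\phi\,(\nu_0^2+5+8\phi)\,\beta^3\Big]+O(\beta^4). \tag{20}$$
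For helium the unstable root is $\nu\simeq0.616-0.764\beta^2+1.603\beta^3$, so radiation reaction increases the growth rate. The other simple roots follow at once from the remaining three functions and are given in Table 1.

The double root needs no expansion. For $\varepsilon=1$ and $\nu=0$, the second column of $M$ vanishes at every speed, because a common shift of the two phases is a symmetry. In WF the function $D_+$ is even, so the zero is at least double for all $\beta$. In LD, $D_+/\nu$ differs from its WF value by $O(\beta^5)$. One root therefore stays at zero and the other is $O(\beta^5)$. This proves result 4.

We can now compare with Ref. [1], whose exponents correspond to $\nu=i(2\bar n+1)$ in the plane and $\nu=2i\lambda$ along the axis.

* Its vertical dipole pair agrees with ours through third order. Its other nonzero corrections do not.
* Its shift of the tilt roots $\nu=\pm i$ at order $\beta^2$ contradicts rotational invariance.
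* Its splitting $\nu=\pm i\beta\sqrt{6(1+2\phi)}$ of the double root is excluded by the symmetry argument above, which applies equally to the Darwin Lagrangian.

As a check, when $Z\to\infty$ our antipodal planar pair becomes $\pm i(1-\beta^2/2)$. This is the expansion of Sommerfeld's radial frequency $\omega/\gamma$.

The orbits of Ref. [1] were selected by conditions such as $\omega_1-\omega_2+2j\omega_3=0$, with $j$ an integer and $\omega_3$ the split frequency. For helium, in units of $2\omega$, the frequencies $\omega_1$ and $\omega_2$ tend to the different limits $\sqrt{2/7}$ and $\sqrt{(3+\sqrt{32})/28}$. Since $\omega_3=O(\beta^5)$, for each fixed $j$ the condition has no solution at small $\beta$.

## VII. Discussions and conclusion

The instability found by Nicholson is not removed by retardation. For helium and all heavier two-electron ions, the time-symmetric theory has a real exponent below the orbital frequency at every speed.

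No other resonance can confine the motion in the way proposed in Appendix C of Ref. [1]. In the rotating frame the Darwin equations form a vector field that depends smoothly on $\beta^2$, and the real root (20) is separated from the rest of the spectrum. By the unstable manifold theorem, an invariant curve leaves the equilibrium, and its length is bounded below independently of small $\beta$. Every continuous constant of this vector field takes its equilibrium value along the curve. Its level set therefore cannot restrict the excursion to a size of order $\beta$.

A finite nuclear mass $M_\alpha$ leaves the sector $\varepsilon=1$ unchanged, since the nucleus is not displaced there. In the planar dipole sector it adds two coordinates. Their inertia matrix has determinant $M_\alpha^2\omega^4(\nu^2+1)^2$, which does not vanish for real $\nu$. Eliminating them changes $M$ by $O(1/M_\alpha)$ on bounded real intervals. The sign changes proved in Sections IV and V thus persist, at given $Z$ and $\beta$, for a sufficiently heavy nucleus.

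Some questions remain open. We have not proved that the slow root is unique at high speed, or bounded it there for $Z<2$. In LD, the expression (19) becomes positive as $\beta\to1$ at fixed $Z$, so our argument needs a restriction on the self-force. Without the external torque the orbit shrinks at a relative rate of order $\beta^5\omega$. That torque does not affect the orders displayed in Table 1, but our nonlinear statement concerns the sustained orbit.

## Appendix A: Variation of the retarded interaction

Put $u=t-s$ and $\chi=\beta u+\psi_1-\psi_2$. With $r_j=1+\rho_j$,
$$H=\tfrac12u^2-r_1r_2(1+\cos\chi)-\tfrac12\big[(r_1-r_2)^2+(z_1-z_2)^2\big].$$
On the orbit $H=h(u)=\frac12u^2-1-\cos\beta u$. With $p=h'$ we have $H_t=-H_s=p$ and $H_{ts}=-p'$. Define
$$\langle\Phi\rangle_j=\int_0^\infty\delta^{(j)}(h)\,\Phi\,du=\Big(-\frac1p\frac d{du}\Big)^j\frac\Phi p\,\bigg|_{u=2C}.$$
At $u=2C$,
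$$p=2CK,\qquad p'=K(1-\kappa),\qquad p''=-2\beta^2kC .$$

The derivatives of $H$ with respect to the coordinates of electron 1 are $h_r=-1-\cos\beta u$, $h_\psi=\sin\beta u$ and $h_z=0$. Those for electron 2 are $\bar h_r=h_r$, $\bar h_\psi=-h_\psi$ and $\bar h_z=0$. The mixed derivatives are
$$h_{rr}=h_{\psi\psi}=-\cos\beta u,\qquad h_{r\psi}=-h_{\psi r}=-\sin\beta u,\qquad h_{zz}=1 .$$

**Static terms.** For constant displacements the Lagrangian is $\mathcal L=-\int\delta(H)H_{uu}\,du$. Under $H\to H+\Phi(u)$ its first variation is
$$\Lambda[\Phi]=\langle p\Phi'-p'\Phi\rangle_1=-\frac1p\Big(\Phi'-\frac{p'}p\Phi\Big)' .$$
Substitution gives $\Lambda[h_r]=Q$, $\Lambda[h_\psi]=N$ and $\Lambda[-1]=g$, with the values in (4) and (7). The last is the vertical stiffness.

For a phase difference $\alpha=\psi_1-\psi_2$, define $\theta$ by $2\theta=2\beta\cos\theta+\alpha$. The same substitution gives
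$$Q=\frac{1+y^2}{4CK},\qquad N=\frac{y^2+y-2k}{4\beta C^2K},\qquad y=\frac{k+\beta^2}K .$$
We have $d\theta/d\alpha=1/(2K)$, $dk/d\theta=\beta C$ and $dy/d\theta=\beta C(1-y)/K$. At $\alpha=0$ these yield $dQ/d\alpha=B$ and
$$-\frac{dN}{d\alpha}=\frac{x+3y^3-5ky^2-2ky+4k^2}{8\theta^2CK^2}=A .$$

The function $\mathcal L$ is symmetric in $r_1$ and $r_2$. Let $L_1=\mathcal L_{r_1r_1}$ and $L_2=\mathcal L_{r_1r_2}$. Setting $r_{1,2}=1\pm\rho$ changes $H$ by $-\rho^2h_r-2\rho^2$, so $L_1-L_2=2g-Q$.

For $r_1=r_2=r$ at fixed $\omega$, the radial force is $Q(\omega r)/r^2$. Hence $L_1+L_2=\beta\,dQ/d\beta-2Q$. The operator $\beta\,d/d\beta$ acts as
$$\theta\mapsto\theta/K,\qquad k\mapsto y,\qquad n\mapsto-nx/K,\qquad y\mapsto2y+[y(1-y)-2k]/K ,$$
and gives $\beta\,dQ/d\beta=\tilde Q$. This determines all the terms of (6) at $\nu=0$.

**Variation of electron 1.** The unperturbed field is stationary in the rotating coordinates, so only velocity terms remain to be found. By (1), the coefficient of $\dot\psi_1$ in $\mathcal F_r$ is
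$$\langle h_\psi h_r'-h_rh_\psi'\rangle_1=-\beta\langle h_r\rangle_1=G/\beta .$$
The coefficient of $\dot\rho_1$ in $\mathcal F_\psi$ is its negative, and the diagonal coefficients vanish.

**Variation of electron 2.** Vary its coordinate $b$ by $q(s)$ in (1) and integrate by parts in $s$. The result is
$$\int ds\;q\,\Big\{\delta''(H)\big[H_aH_bH_{ts}-H_tH_{as}H_b-H_sH_aH_{tb}+H_tH_sH_{ab}\big]+2\delta'(H)\big[H_{ab}H_{ts}-H_{as}H_{tb}\big]\Big\}.$$
For $q=e^{\nu\beta s}$ this equals $e^{\nu\beta t}\big(\langle Ue^{-\nu\beta u}\rangle_2+\langle We^{-\nu\beta u}\rangle_1\big)$, where
$$U=p(h_a\bar h_b)'-p'h_a\bar h_b-p^2h_{ab},\qquad W=2(h_a'\bar h_b'-p'h_{ab}).$$
The sum of the two brackets is $e^{-2\theta\nu}$ times a quadratic polynomial in $\nu$, whose constant term was found above. The coefficient of $\nu^2$ is $\beta^2U/p^3$. That of $\nu$ is
$$\beta\Big[\frac{pW-2U'}{p^3}+\frac{3p'U}{p^4}\Big]=\frac{2n}\theta\,\frac{\beta^2I}K+\frac{3(1-\kappa)}{2\theta}\,\frac{\beta^2U}{p^3},$$
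with
$$I=h_a'\bar h_b'-(h_a\bar h_b)''+p'h_{ab}+h_a\bar h_b\,p''/p+p\,h_{ab}' .$$
At $u=2C$ the values are as follows. The $\psi r$ entry is the negative of the $r\psi$ entry.

| $ab$ | $U$ | $\beta^2I/K$ |
|---|---|---|
| $rr$ | $-4C^2(S+\beta)^2$ | $y^2+2xy-x-ky^2$ |
| $r\psi$ | $4C^3(S+\beta)$ | $-2\theta y(1-k)/K$ |
| $\psi\psi$ | $4C^4$ | $(k^2+4kx)/K-x$ |
| $zz$ | $-4C^2K^2$ | $\beta^2(1-\kappa)$ |

Using $\beta(S+\beta)=yK$, we obtain (8) and $F_z$.

## Appendix B: Variation of the inertia and the self-force

Let a prime now denote $d/d(\omega t)$. The quadratic part of $-m\sqrt{1-v^2}+Z/|\mathbf r|$ is
$$\tfrac\mu2\big[\rho'^2+\gamma^2\psi'^2+\gamma^2\rho^2+2(1+\gamma^2)\rho\psi'+z'^2\big]+Z\rho^2-\tfrac12Zz^2 .$$
It gives the first matrix in (9) and the first two terms of (10).

For planar motion with speed $v$ and turning rate $\Omega$, the tangential and inward normal components of (2) are, to linear order in $\dot v$,
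$$\tfrac23\gamma^4(\ddot v-v\Omega^2),\qquad\tfrac23\big[\gamma^2(2\dot v\Omega+v\dot\Omega)+3\gamma^4v^2\dot v\Omega\big].$$
Write $v=\beta(1+V)$ and $\Omega=\beta(1+\nu\Theta)$, with $V=\rho+\nu\psi$ and $\Theta=\psi-\nu\rho$. The tangent has radial component $\nu\rho$, and the lever arm is $1+\rho$. The radial force and the torque therefore vary by
$$-f\big[\nu\rho+(2+\beta^2)\nu V+(1-\beta^2)\nu^2\Theta\big],\qquad-f\big[\rho+(4\gamma^2-3-\nu^2)V+2\nu\Theta\big].$$
These give the last matrix in (9). The vertical component of (2) is $\frac23(\gamma^2\beta^3\nu^3-\gamma^4\beta^5\nu)z$, which gives the last term of (10).

## Appendix C: Construction of the unstable solution

We use the Lyapunov–Perron method [14]. Let $q$ collect the six displacements. The coefficient of $\dot{\mathbf a}$ in (2) is invertible, so near the orbit the LD equations can be written as
$$\frac{d^3q}{dt^3}-\mathcal Aq=\mathcal N(q).$$
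Here $\mathcal A$ is linear, has a constant delay, and contains at most second derivatives. The remainder satisfies $\mathcal N(0)=0$ and
$$|\mathcal N(q)-\mathcal N(\hat q)|(t)\le\mathrm{const}\,(\|q\|_t+\|\hat q\|_t)\,\|q-\hat q\|_t ,$$
where $\|\cdot\|_t$ is the $C^3$ norm on $[t-3,t]$. This holds because the delay is a Lipschitz function of the trajectories, and only derivatives up to the second are evaluated at the delayed time.

Let $\nu$ be the root found in Section V and $\xi$ a real null vector. Choose $\nu'\in(\nu,2\nu)$ so that no root has real part $\nu'$. On the line $\mathrm{Re}\,\zeta=\nu'$ the inverse of the characteristic matrix is $O(|\zeta|^{-3})$, and its derivative is $O(|\zeta|^{-4})$. The Green function for this line and its first two derivatives are therefore integrable with weight $e^{-\nu'\omega t}$.

Given a continuous right-hand side of size $O(e^{\nu'\omega t})$ on $t\le0$, extend it to $t>0$ as a multiple of $e^{\nu'\omega t}$ and convolve with the Green function. This defines a bounded right inverse $\mathcal G$, from weighted $C^0$ to weighted $C^3$ functions on $t\le0$. The bound on the third derivative comes from the equation itself.

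Since $\nu<\nu'<2\nu$, for small $\eta$ the map $w\mapsto\mathcal G\mathcal N(\eta\,\xi e^{\nu\omega t}+w)$ is a contraction on a ball of radius $O(\eta^2)$. Its fixed point gives an exact solution
$$q(t)=\eta\,\xi e^{\nu\omega t}+O(\eta^2e^{\nu'\omega t}),\qquad t\le0 .$$
Time translates of this solution have their entire past arbitrarily close to the circular orbit, and later reach a fixed nonzero dipole moment. The family of circular orbits is therefore nonlinearly unstable.

## References

[1] J. De Luca, *Electrodynamics of a two-electron atom with retardation and self-interaction effects*, arXiv:chao-dyn/9710021.

[2] J. De Luca, Phys. Rev. Lett. **80**, 680 (1998); arXiv:chao-dyn/9710015.

[3] J. W. Nicholson, Mon. Not. R. Astron. Soc. **72**, 49 (1911); **72**, 677 (1912).

[4] M. Poirier, Phys. Rev. A **40**, 3498 (1989).

[5] G. A. Schott, *Electromagnetic Radiation* (Cambridge University Press, 1912).

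[6] J. A. Wheeler and R. P. Feynman, Rev. Mod. Phys. **21**, 425 (1949).

[7] A. Schild, Phys. Rev. **131**, 2762 (1963).

[8] C. M. Andersen and H. C. von Baeyer, Phys. Rev. D **5**, 802 (1972).

[9] J. De Luca, arXiv:physics/0505206 and arXiv:physics/0507030.

[10] R. Rivera and D. Villarroel, J. Math. Phys. **38**, 5690 (1997).

[11] J. De Luca, *Direct-interaction electrodynamics of a two-electron atom*, arXiv:nlin/0003031.

[12] P. A. M. Dirac, Proc. R. Soc. London A **167**, 148 (1938).

[13] L. Page, Phys. Rev. **11**, 376 (1918).

[14] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993).

**Table 1.** The twelve regular roots $\nu$, with $\phi=1/(8Z-2)$. Unless indicated, the errors are $O(\beta^4)$. The terms in $\beta^3$ are absent in WF.

| Mode | Coulomb roots | Corrected roots |
|---|---|---|
| Antipodal, planar | $0,\ 0$ | WF: $0,\ 0$ exactly. LD: $0$ exactly, and $O(\beta^5)$ |
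| Antipodal, planar | $\pm i$ | $\pm i\,[1-\tfrac12(1-6\phi)\beta^2]$ |
| Antipodal, vertical | $\pm i$ | WF: $\pm i$ exactly. LD: $\pm i+O(\beta^5)$ |
| Dipole, vertical | $\pm i\sqrt{1+2\phi}$ | $\pm i\sqrt{1+2\phi}\,(1-\tfrac32\phi\beta^2)-\tfrac{16}3\phi(1+2\phi)\beta^3$ |
| Dipole, planar | the four roots of $P_0$ | Eq. (20) |
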